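\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\RE{\mathbb{R}}
\def\J{\mathbb{I}}
\def\CL{\mathcal{L}}
\def\CP{\mathcal{P}}
\def\CK{\mathcal{K}}
\def\CE{\mathcal{E}}
\def\CS{\mathcal{S}}
\def\be{\varpi}
\def\eps{\epsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newcommand{\tr}[1]{\langle #1\rangle}

\begin{document}

\title[Relaxation under randomly perturbed binary collisions]{Necessary and sufficient conditions for relaxation in kinetic models with randomly perturbed binary collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Kac-like equation with collision rule $v'=A_1v+A_2w+A_0$, where $(A_0,A_1,A_2)$ is an arbitrary real random vector. We determine exactly when a steady state exists, and exactly which initial data relax to equilibrium. No assumption is made on moments, signs, independence or arithmeticity, and the critical case, where the contraction method fails, is included. Let $\alpha$ be the smallest root of $\E[|A_1|^\alpha+|A_2|^\alpha]=1$. For $\alpha<2$, a steady state exists if and only if $\E|A_0|^\alpha<+\infty$, up to one obstruction coming from the mean, and a solution converges if and only if an explicit family of compound Poisson laws does.
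\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the long time behavior of the kinetic equation
\begin{equation}\label{eq}
\partial_t\mu_t+\mu_t=Q^+(\mu_t,\mu_t)\qquad(t>0),
\end{equation}
whose unknown $\mu_t$ is a probability measure on $\RE$. Here $Q^+(\mu,\mu)$ is the law of
\[
A_0+A_1Y_1+A_2Y_2,
\]
where $Y_1$, $Y_2$ and the random vector $(A_0,A_1,A_2)$ are independent and $Y_1,Y_2$ have law $\mu$. The coefficients $A_1,A_2$ describe a binary collision, and $A_0$ the action of a background.

The model is due to Bassetti, Ladelli and Toscani \cite{BLT}. Their analysis rests on the function
\[
q(\gamma):=\E[|A_1|^\gamma+|A_2|^\gamma]\qquad(\gamma\ge0,\ 0^0:=0).
\]
They assume that $q(\gamma)<1$ for some $\gamma\in(0,2]$ and that $A_0$ and $\mu_0$ have finite moments of order $\gamma$. For $\gamma>1$ they also require the mean of $\mu_t$ to be constant. Then a steady state exists, by results of R\"osler and R\"uschendorf, and $\mu_t$ converges to it exponentially fast in the Wasserstein distance $l_\gamma$.

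Steady states of \eqref{eq} are fixed points of an inhomogeneous smoothing transform, and much has since been learned about them, also for a random number of summands. For nonnegative coefficients, Alsmeyer and Meiners \cite{AM1} showed that a nonnegative fixed point exists if and only if a certain random series indexed by a tree converges. Assuming convergence of that series and some further conditions, all real fixed points were described in \cite{AM2} and, for coefficients of both signs, by Iksanov and Meiners \cite{IM}. In the critical case, where $q$ is tangent to the level $1$ at a point $\alpha$, Buraczewski and Kolesko \cite{BK} proved existence for positive coefficients and $\alpha<1$, under assumptions which include moments of order $\alpha+\delta$. As for the evolution problem, Buraczewski, Dyszewski and Marynych \cite{BDM} gave sufficient conditions for convergence when $A_1,A_2>0$. For $A_0=0$, data in the domain of normal attraction of a stable law are treated in \cite{BLM}, and necessary conditions are stated in \cite{GR,PR}. To our knowledge, neither the existence of steady states nor their basins of attraction had been characterized in general.

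We give both characterizations, in Theorems \ref{T1} and \ref{T2}. The second says that the nonlinear equation relaxes if and only if its linearization, stopped at a barrier, does. Criteria of this kind are familiar from the accompanying laws of the central limit problem \cite{GK} and from Bramson's work on the KPP equation \cite{Br}. From the theory of the smoothing transform we borrow the associated random walk and its Poisson equation \cite{DL}, and the use of a barrier and of ladder variables \cite{BiK,BK}. We rely on collisions being binary: the equation is then quadratic, and its nonlinear part is integrable against the Green measure of the killed walk without any further hypothesis.

\subsubsection*{Markets with redistribution}
When $\mu_t$ is a distribution of wealth, $A_0$ represents a subsidy. Our results cover trades so risky that $q\ge1$ everywhere. They also show that a market which conserves wealth in the mean has steady states even if it receives a subsidy of positive mean.

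\subsubsection*{Inelastic gases in a background}
For the inelastic Kac model of \cite{PT} we find exactly which backgrounds admit an equilibrium. We also exhibit an initial datum which relaxes although it belongs to no domain of normal attraction. This contradicts the necessary condition stated in \cite{GR,PR}; see Section \ref{kac}.

\section{Main results}\label{main}

Let $\phi_t$ be the characteristic function of $\mu_t$, and let $X_0$ have law $\mu_0$. Equation \eqref{eq} has a unique solution \cite{BLT}, and in integrated form it reads
\begin{equation}\label{mild}
\phi_t(\xi)=e^{-t}\phi_0(\xi)+\int_0^te^{-s}\,\E\big[e^{i\xi A_0}\phi_{t-s}(A_1\xi)\phi_{t-s}(A_2\xi)\big]ds .
\end{equation}
Throughout the paper we assume that
\[
q(0)=P\{A_1\ne0\}+P\{A_2\ne0\}>1 .
\]
The remaining cases are elementary or classical; see Remark \ref{R1}. Set
\[
\alpha:=\inf\{s>0:q(s)\le1\}\in(0,+\infty].
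\]
If $\alpha<+\infty$, then $q$ is finite, convex and continuous on $[0,\alpha]$, and $q(\alpha)=1$. The hypothesis $q(\gamma)<1$ of \cite{BLT} implies $\alpha<\gamma$. When $1\le\alpha<+\infty$ we write $a:=\E[A_1+A_2]$, and $m_t$ denotes the mean of $\mu_t$ whenever it exists.

\subsection{Steady states}

\begin{theorem}\label{T1}
\begin{itemize}
\item[(a)] Let $\alpha<2$. A steady state exists if and only if $\E|A_0|^\alpha<+\infty$ and, in the case where $\alpha>1$ and $a=1$, also $\E[A_0]=0$.
\item[(b)] Let $2\le\alpha\le+\infty$. A steady state exists if and only if, for some $m\in\RE$,
\begin{equation}\label{dirac}
A_0=m(1-A_1-A_2)\quad\text{a.s.}
\end{equation}
\end{itemize}
\end{theorem}

Translating the velocities by $-m$ replaces $A_0$ with $A_0-m(1-A_1-A_2)$. Thus \eqref{dirac} says that the perturbation can be removed by a translation or, equivalently, that $\delta_m$ is a steady state. Notice that no condition on $\E[A_0]$ appears when $\alpha=a=1$.

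\subsection{Trend to equilibrium}

Define finite measures $\lambda_n$ on $I:=\{x:0<|x|\le1\}$ by $\lambda_0:=\delta_1$ and
\[
\int f\,d\lambda_{n+1}:=\int Tf\,d\lambda_n,\qquad Tf(x):=\E\sum_{i=1}^2f(A_ix)\J\{A_ix\in I\}.
\]
Put
\[
\ell_t:=e^{-t}\sum_{n\ge0}\frac{t^n}{n!}\lambda_n,\qquad \CP_tf(\xi):=\int f(x\xi)\,\ell_t(dx).
\]
With $w_t:=1-\phi_t$ and $g(\xi):=1-\E e^{i\xi A_0}$, let
\begin{equation}\label{Lambda}
\Lambda_t(\xi):=\CP_tw_0(\xi)+\int_0^t\CP_sg(\xi)\,ds=\int(1-e^{i\xi y})\,\Pi_t(dy),
\end{equation}
where $\Pi_t$ is the finite measure
\[
\Pi_t(dy):=\int P\{xX_0\in dy\}\,\ell_t(dx)+\int_0^t\!\!\int P\{xA_0\in dy\}\,\ell_s(dx)\,ds .
\]
We call the compound Poisson law $\pi_t$ with characteristic function $e^{-\Lambda_t}$ the \emph{accompanying law} of $\mu_t$. If $|A_1|,|A_2|\le1$, then $\Lambda_t$ simply solves the linear equation $\partial_t\Lambda_t(\xi)+\Lambda_t(\xi)=\E[\Lambda_t(A_1\xi)+\Lambda_t(A_2\xi)]+g(\xi)$.

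Unless otherwise stated, convergence of laws means weak convergence to a probability measure as $t\to+\infty$. By the classical theory \cite{GK}, $\pi_t$ converges if and only if $\Lambda_t$ converges pointwise to a function continuous at $0$, and in that case $\Lambda_t$ converges locally uniformly. Equivalently, the finite measures $\frac{y^2}{1+y^2}\Pi_t(dy)$ converge weakly and $\int\frac{y}{1+y^2}\Pi_t(dy)$ has a finite limit.

\begin{theorem}\label{T2}
Let $\mu_0$ be any probability measure.
\begin{itemize}
\item[(a)] Let $\alpha<2$. Then $\mu_t$ converges if and only if $\pi_t$ converges. Two convergent solutions have the same limit if and only if their accompanying laws have the same limit.
\item[(b)] Let $\alpha=2$. Then $\mu_t$ converges if and only if $\E|X_0|<+\infty$ and there is an $m$ with the following three properties: \eqref{dirac} holds; $m_0=m$ or $a<1$; the accompanying laws built from $(0,A_1,A_2)$ and $X_0-m$ converge.
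\item[(c)] Let $\alpha>2$. Then $\mu_t$ converges if and only if $\mu_0=\delta_m$, with $m$ as in \eqref{dirac}.
\end{itemize}
Whenever $\mu_t$ converges, its limit $\mu_\infty$ is a steady state and $l_\gamma(\mu_t,\mu_\infty)\to0$ for every $\gamma\in(0,\alpha)$.
\end{theorem}

For $A_0=0$, a statement close to (c) appears in \cite{PR} under assumptions on the support of $(A_1,A_2)$. For data with a finite moment of order $\alpha$ the criterion takes the following form.

\begin{proposition}\label{P3}
Let $\alpha<2$ and $\E[|X_0|^\alpha+|A_0|^\alpha]<+\infty$.
\begin{itemize}
\item[(a)] If $\alpha<1$, or if $\alpha\ge1$ and $a<1$, then $\mu_t$ converges, and the limit does not depend on $\mu_0$.
\item[(b)] If $\alpha>1$ and $a\ge1$, then $\mu_t$ converges if and only if $(1-a)m_0=\E[A_0]$. The limit depends on $\mu_0$ only through $m_0$.
\item[(c)] If $\alpha=a=1$ and $\E[A_0]\ne0$, then $\mu_t$ does not converge, although steady states exist.
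\end{itemize}
\end{proposition}

Compared with \cite{BLT}, the condition $q(\gamma)<1$ has disappeared, the order of the moments has dropped to $\alpha$, and the initial mean is free when $a<1$. We do not give rates in this wider range. Where the exponential bounds of \cite{BLT} apply, their exponents cannot be improved; see Remark \ref{R2}.

\section{Examples}

\subsection{Markets with redistribution}
Let $A_1,A_2$ be lognormal, with logarithms of mean $-2\alpha^{-1}\log2$ and variance $2\alpha^{-2}\log2$, where $0<\alpha<2$. Then
\[
q(s)=2^{(1-s/\alpha)^2}\ge1\qquad\text{for all }s,
\]
so the results of \cite{BLT} never apply. Since $a>1$ for $\alpha>1$, Theorem \ref{T1} shows that a steady state exists if and only if $\E|A_0|^\alpha<+\infty$, however $A_0$ depends on $(A_1,A_2)$.

Next let $A_1,A_2$ take values in $(0,1)$ with $\E[A_1+A_2]=1$, so that $\alpha=a=1$, and let the subsidy have a finite positive mean. The mean wealth of any integrable solution grows linearly, and no such solution relaxes. Steady states nevertheless exist. They are not integrable, and we obtain one from an initial datum with a heavy tail of debts.

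\subsection{Inelastic Kac model with background}\label{kac}
Let $A_1=|\sin\vartheta|^p\sin\vartheta$ and $A_2=|\cos\vartheta|^p\cos\vartheta$, with $p>0$ and $\vartheta$ uniform on $[0,2\pi)$. Here $\alpha=2/(1+p)$ and $\E[A_1+A_2]=0$. Hence a steady state exists if and only if $\E|A_0|^{2/(1+p)}<+\infty$. In that case all data with a finite moment of the same order relax to one and the same equilibrium.

Now take $A_0=0$, and let $X_0$ have density $c|y|^{-1-\alpha}(1+\cos\log|y|)$ on $\{|y|\ge1\}$. The function
\[
x^\alpha P\{X_0>x\}=c\Big(\frac1\alpha+\Re\frac{x^i}{\alpha-i}\Big)\qquad(x\ge1)
\]
has no limit at infinity. A change of variables gives
\[
w_0(\xi)=c_0|\xi|^\alpha+\Re(c_1|\xi|^{\alpha+i})+O(\xi^2)
\]
with $c_0>0$ and $c_1\in\mathbb{C}$. The barrier plays no role here, so $\int|x|^z\ell_t(dx)=e^{t(q(z)-1)}$ for $\Re z>0$. Since $\Re q(\alpha+i)<1$ and $q(2)<1$, we get $\Lambda_t(\xi)\to c_0|\xi|^\alpha$. The same limit is obtained from the steady state with characteristic function $e^{-c_0|\xi|^\alpha}$. By Theorem \ref{T2}, $\mu_t$ converges to this stable law.

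Therefore the existence of $\lim_{x\to+\infty}x^\alpha P\{|X_0|>x\}$ is not necessary for relaxation, contrary to what is stated in \cite[Theorem 1]{GR} and \cite[Section 2.2]{PR}. The dynamics sees only the averages of the tail that are encoded in $\Pi_t$.

\section{Probabilistic representation of the solutions}

We write $\tr{y}:=\min(1,|y|)$. Positive constants $c,C$ may change from line to line, but they never depend on $t$.

To each vertex $v$ of the infinite binary tree attach a copy $(A_0(v),A_1(v),A_2(v))$ of $(A_0,A_1,A_2)$, a copy $X_v$ of $X_0$ and an exponential lifetime of mean one, all independent. The root is born at time $0$. When $v$ dies, its children $v1$ and $v2$ are born. Let $b(v)$ be the birth time of $v$, and $\CL_t$ the set of vertices alive at time $t$. Define weights by $\be(\emptyset):=1$ and $\be(vi):=\be(v)A_i(v)$. Let $\zeta_t(v)$ be $X_v$ if $v\in\CL_t$, $A_0(v)$ if $v$ has died by time $t$, and $0$ otherwise. Conditioning on the lifetime of the root gives \eqref{mild}, so
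\[
W_t:=\sum_v\be(v)\zeta_t(v)
\]
has law $\mu_t$. This is the representation of \cite{BLT}, in the continuous time form of \cite{BDM}.

\begin{remark}\label{R1}
Suppose for a moment that $q(0)\le1$. If exactly one of $A_1,A_2$ is nonzero a.s., equation \eqref{eq} is linear and its steady states are perpetuities, whose existence is characterized in \cite{GM}. Otherwise the vertices of nonzero weight form an a.s. finite Galton--Watson tree. Then every solution converges to the law of $\sum_v\be(v)A_0(v)$.
\end{remark}

\begin{remark}\label{R2}
Let $\mu_\infty$ be a steady state with a finite moment of order $\gamma$, let $q(\gamma)<+\infty$, and put $d:=l_\gamma^{\max(1,\gamma)}$. Take $X_0=Y+K\varepsilon$, where $Y$ has law $\mu_\infty$ and $\varepsilon$ is independent of $Y$, equal to $\pm1$ with probability $p/2$ each and to $0$ otherwise. As $K\to+\infty$, the ratio $d(\mu_t,\mu_\infty)/d(\mu_0,\mu_\infty)$ tends to
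\[
p^{-1}\E\Big|\sum_{v\in\CL_t}\be(v)\varepsilon_v\Big|^\gamma\ge\E\Big[(1-p)^{\#\CL_t-1}\sum_{v\in\CL_t}|\be(v)|^\gamma\Big].
\]
The right-hand side tends to $e^{-t(1-q(\gamma))}$ as $p\to0$. So the exponents in \cite{BLT} are optimal for bounds that are uniform in the datum.
\end{remark}

In the rest of this section $\alpha<+\infty$. For $x\in I$, call $v$ \emph{$x$-low} if $x\be(u)\in I$ for every ancestor $u$ of $v$, including $v$ itself. We say \emph{low} for $1$-low. The measures $\lambda_n$, $\ell_t$ and
\[
\lambda:=\sum_{n\ge0}\lambda_n=\int_0^{+\infty}\ell_t\,dt
\]
are the intensities of the weights of the low vertices in generation $n$, in $\CL_t$ and in the whole tree, respectively. Likewise, $\Pi_t$ is the intensity of the points $\be(v)\zeta_t(v)$ with $v$ low and $b(v)\le t$.

Call $v$ a \emph{record} if $|\be(v)|>|\be(u)|$ for all its strict ancestors $u$. The root is a record. Let $\bar\eta(dz,ds)$ be the intensity of $(\be(v),b(v))$ over all records, and $\eta(dz,ds)$ its intensity over the vertices with $|\be(v)|>1$ whose parent is low. We write $\bar\eta(dz)$ and $\eta(dz)$ for the first marginals. By the branching property, $\bar\eta(dz)$ is the sum of all multiplicative convolution powers of $\eta(dz)$.

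Every vertex of nonzero weight has a last record on its ancestral line, and it is low in the subtree rooted at that record. Hence, for bounded $f$ with $f(0)=0$,
\begin{equation}\label{records}
\E\sum_{v\ x\text{-low}}f\big(x\be(v)\zeta_t(v)\big)=\int_{|xz|\le1,\ s\le t}\bar\eta(dz,ds)\int f(xzy)\,\Pi_{t-s}(dy).
\end{equation}

To estimate these measures, consider the random walk $(S_n)$ with $S_0=0$ and
\[
\E f(S_1)=\E\sum_{i=1}^2|A_i|^\alpha f(-\log|A_i|),
\]
where terms with $A_i=0$ are omitted. For $0<s\le\alpha$ we have $\E e^{sS_1}=q(\alpha-s)\in(1,2]$. So $P\{S_1>0\}>0$ and $S_1^+$ has an exponential moment. Letting $s\downarrow0$ in $\E[e^{sS_1}-1]/s>0$ gives $0\le\E S_1<+\infty$. In particular $\limsup S_n=+\infty$ a.s.

Let $\tau^-:=\inf\{n\ge1:S_n<0\}$, $\tau^+:=\inf\{n\ge1:S_n\ge0\}$ and $H:=S_{\tau^+}$. Put
\[
U(dy):=\sum_{n\ge0}P\{S_n\in dy,\ \tau^->n\},\qquad R(y):=\sum_{n\ge0}P\{-S_n\le y,\ \tau^+>n\}.
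\]
Thus $R=0$ on $(-\infty,0)$ and $R\ge1$ on $[0,+\infty)$. By the duality lemma \cite[XII.2]{Fe}, $U$ is the renewal measure of $H$, and $R$ is the renewal function of the possibly defective variable $-S_{\tau^-}$. Hence $U$ and $dR$ give mass at most $C$ to every interval of length one. By induction on the generation (the many-to-one formula),
\begin{equation}\label{m21}
\begin{gathered}
\int f(|x|)\lambda_n(dx)=\E[e^{\alpha S_n}f(e^{-S_n});\tau^->n],\qquad
\int f(|x|)\lambda(dx)=\int e^{\alpha y}f(e^{-y})U(dy),\\
\int f(|z|)\eta(dz)=\E[e^{\alpha S_{\tau^-}}f(e^{-S_{\tau^-}});\tau^-<\infty],\qquad
\int f(|z|)\bar\eta(dz)=\int e^{-\alpha y}f(e^{y})\,dR(y).
\end{gathered}
\end{equation}

\begin{lemma}\label{walk}
\begin{itemize}
\item[(a)] $0<\E H<+\infty$, and for every $y\in\RE$
\begin{equation}\label{harm}
\E R(y+S_1)=R(y)+\J\{y<0\}P\{H\ge-y\}.
\end{equation}
\item[(b)] $cr^{-\alpha}\le\lambda\{|x|\ge r\}\le Cr^{-\alpha}$ for $0<r\le1$. Consequently, for $p>\alpha$ and $y\in\RE$,
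\begin{equation}\label{green}
\int\tr{xy}^p\lambda(dx)\le C\min(|y|^\alpha,|y|^p).
\end{equation}
\item[(c)] $\rho:=\eta(\RE)<1$, $\int|z|^\alpha\eta(dz)\le1$, and $\int|z|^\theta\bar\eta(dz)<+\infty$ for $\theta<\alpha$.
\item[(d)] If $f$ is bounded on $I$ and $f(x)=o\big(|x|^\alpha R(-\log|x|)\big)$ as $x\to0$, then $\int f\,d\lambda_n\to0$ and $\int f\,d\ell_t\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $y\ge0$, \eqref{harm} is a known identity \cite{Ta}. In general,
\[
\E R(y+S_1)=\sum_{n\ge0}P\{S_{n+1}\ge-y,\ \tau^+>n\}.
\]
Splitting according to whether $\tau^+=n+1$ or $\tau^+>n+1$, this equals $P\{H\ge-y\}+R(y)-\J\{y\ge0\}$, which gives \eqref{harm}. Integrating over $y<0$,
\[
\E H=\E\int_0^{S_1^+}R(u)\,du\in(0,+\infty).
\]

(b) The upper bound follows from \eqref{m21}, and \eqref{green} follows by splitting the integral at $|x|=1/|y|$. For the lower bound use the renewal identity $\int_{[0,y]}P\{H>y-u\}U(du)=1$. The range $u<y-k$ contributes at most $C\sum_{j\ge k}P\{H>j\}$, which is less than $1/2$ for a large fixed $k$. So $U([y-k,y])\ge1/2$ for all $y\ge0$, and we take $y=-\log r$ in \eqref{m21}.

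(c) This is immediate from \eqref{m21}, since $S_{\tau^-}<0$.

(d) By \eqref{harm}, $\int|x|^\alpha R(-\log|x|)\lambda_n(dx)=\E[R(S_n);\tau^->n]=1$. By (b), $\lambda_n\{|x|\ge r\}\to0$ for every $r>0$. The first claim follows, and the second is a Poisson average of the first.
\end{proof}

For a function $f_t(\xi)$ of two variables, write
\[
\CK f_t(\xi):=\E[f_t(A_1\xi)+f_t(A_2\xi)],\qquad \CE_t[f](\xi):=\int_{s\le t}f_{t-s}(z\xi)\,\eta(dz,ds).
\]

\begin{lemma}\label{duh}
Let $f_t(\xi)$ and $k_t(\xi)$ be bounded Borel functions, continuous in $t$, with $f_t(0)=0$ and $\partial_tf_t+f_t=\CK f_t+k_t$. Then
\[
f_t=\CP_tf_0+\int_0^t\CP_sk_{t-s}\,ds+\CE_t[f].
\]
\end{lemma}

\begin{proof}
Fix $\xi$. The function $u_t(x):=f_t(x\xi)$ on $I$ solves
\[
\partial_tu_t(x)=(T-1)u_t(x)+k_t(x\xi)+\E\sum_{i=1}^2f_t(A_ix\xi)\J\{|A_ix|>1\}.
\]
The operator $T$ is bounded and $e^{t(T-1)}u(1)=\int u\,d\ell_t$. Apply the variation of constants formula at $x=1$. Since low vertices die at rate one, the last term produces $\CE_t[f](\xi)$.
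\end{proof}

\section{Proofs of Section \ref{main}}

We first show that tightness alone forces tail bounds of every order below $\alpha$.

\begin{lemma}\label{tails}
Let $0<\beta<\alpha\le+\infty$.
\begin{itemize}
\item[(a)] If $(\mu_t)_{t\ge0}$ is tight, then $\sup_t\int|x|^\beta\mu_t(dx)<+\infty$. If moreover $\alpha>2$, then $\mu_0$ is a stationary Dirac mass.
\item[(b)] If $\alpha<+\infty$ and $\Re\Lambda_t(\xi)$ is bounded for $t\ge0$, $|\xi|\le1$, then $\int\tr{ry}^2\Pi_t(dy)\le Cr^\beta$ for $t\ge0$ and $0<r\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1.} We find $s,k>0$ and a random set $\CS\subset\CL_s$, determined by the tree and the weights up to time $s$, such that $\#\CS$ and $\max_{v\in\CS}|\be(v)|$ are bounded by constants and
\begin{equation}\label{many}
|\be(v)|\ge e^{-k}\quad(v\in\CS),\qquad\E\#\CS\ge28e^{\beta k}.
\end{equation}
If $\alpha<+\infty$, the vertices of $\CS$ will also be low.

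If $\alpha<+\infty$, put $\tilde q:=q$ and $\theta:=\beta$. If $\alpha=+\infty$, discard all edges with $|A_i|\notin[1/K,K]$, and let $\tilde q$ be the corresponding truncation of $q$. By compactness, $\tilde q>1$ on $[0,\beta]$ for large $K$. Let then $\theta$ be a minimum point of $\tilde q$ on $[0,\beta]$. In both cases $\tilde q(\theta)>1$, and $\kappa:=-\tilde q'(\theta)$ satisfies $\theta\kappa=\beta\kappa^+$. In the first case $\kappa>0$, by convexity.

By the many-to-one formula, the expected sum over $v\in\CL_s$ of $|\be(v)|^\theta$ times a functional of the path of $-\log|\be|$ equals $e^{s(\tilde q(\theta)-1)}$ times the expectation of that functional for a compound Poisson process with mean drift $\kappa$. This process obeys the law of large numbers, and if $\kappa>0$ it stays nonnegative forever with positive probability. Fix $\eps>0$ and put $k:=(\kappa^++\eps)s$. Consider the retained vertices $v\in\CL_s$ with $|\log|\be(v)|+\kappa s|\le\eps s$, and require them to be low if $\alpha<+\infty$. For large $s$ their expected number is at least
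\[
c\,e^{s(\tilde q(\theta)-1)+\theta(\kappa-\eps)s}\ge c\,e^{\beta k}e^{s(\tilde q(\theta)-1-2\beta\eps)}.
\]
Choose $\eps$ small and $s$ large, and let $\CS$ consist of the first $n_0$ of these vertices, with $n_0$ large. This gives \eqref{many}.

\emph{Step 2.} In case (a), let $\nu_t$ be the law of the difference of two independent copies of $W_t$. In case (b), let $\nu_t:=\Pi_t$. Put
\[
u_t(\xi):=\int(1-\cos\xi y)\,\nu_t(dy),\qquad J_t(r):=\int\tr{ry}^2\nu_t(dy).
\]
We claim that, for some $r_0\in(0,1]$,
\begin{equation}\label{super}
u_{t+s}(\xi)\ge\frac12\E\sum_{v\in\CS}u_t(\be(v)\xi)\qquad(t\ge0,\ |\xi|\le r_0).
\end{equation}
In case (b) this follows from the branching property at time $s$, because a vertex which is low in the subtree of a low vertex is itself low. In case (a) we have $u_t=1-|\phi_t|^2$, and the branching property and Jensen's inequality give
\[
1-u_{t+s}(\xi)\le\E\prod_{v\in\CS}\big(1-u_t(\be(v)\xi)\big).
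\]
By tightness, $\sum_{v\in\CS}u_t(\be(v)\xi)\le1$ for all $t$ and $|\xi|\le r_0$. Since $1-e^{-x}\ge x/2$ on $[0,1]$, \eqref{super} follows.

Average \eqref{super} over $\xi\in[0,r]$, using
\begin{equation}\label{sinc}
\tfrac17\tr{y}^2\le1-\frac{\sin y}{y}\le2\tr{y}^2 .
\end{equation}
As $J_t$ is nondecreasing, \eqref{many} yields $J_{t+s}(r)\ge e^{\beta k}J_t(e^{-k}r)$ for $r\le r_0$. Moreover $\sup_tJ_t(1)<+\infty$. By iteration, $J_t(r)\le Cr^\beta$ for $r\le1$. This proves (b).

In case (a) we obtain $\nu_t\{|y|>x\}\le Cx^{-\beta}$. Choose $M$ with $P\{|W_t|\le M\}\ge1/2$ for all $t$. Then $P\{|W_t|>x+M\}\le2Cx^{-\beta}$, and since $\beta<\alpha$ is arbitrary the moment bound follows. If $\alpha>2$, take $\beta>2$. From $r^2J_t(1)\le J_t(r)\le Cr^\beta$ we get $J_t(1)=0$, so every $\mu_t$ is a Dirac mass. Since $\mu_t\ge e^{-t}\mu_0$, it equals $\mu_0$.
\end{proof}

From now on $\alpha<+\infty$ in all lemmas. The function $w_t=1-\phi_t$ solves $\partial_tw_t+w_t=\CK w_t+g+B_t$, where
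\[
B_t(\xi):=\E\Big[(e^{i\xi A_0}-1)\big(w_t(A_1\xi)+w_t(A_2\xi)\big)-e^{i\xi A_0}w_t(A_1\xi)w_t(A_2\xi)\Big].
\]
Lemma \ref{duh} gives the identity on which all that follows is based:
\begin{equation}\label{key}
w_t=\Lambda_t+\CE_t[w]+\int_0^t\CP_sB_{t-s}\,ds .
\end{equation}

\begin{lemma}\label{nec}
Suppose that $|w_t(\xi)|\le C\tr{\xi}^\theta$ for all $t$ and $\xi$, with $\theta>\alpha/2$. Then $\E|A_0|^\alpha<+\infty$. If $\alpha=2$, then $A_0=0$ a.s.
\end{lemma}

\begin{proof}
Since $\E|e^{i\xi A_0}-1|^2=2\Re g(\xi)$, the inequality $xy\le x^2/4+y^2$ gives
\[
|B_t(\xi)|\le\tfrac12\Re g(\xi)+C\,\E\big[\tr{\xi A_1}^{2\theta}+\tr{\xi A_2}^{2\theta}\big].
\]
Take real parts in \eqref{key}. The real parts of $\CP_tw_0$ and $\CE_t[w]$ are nonnegative, so \eqref{green} yields
\[
\frac12\int_0^t\CP_s(\Re g)(\xi)\,ds\le2+C|\xi|^\alpha q(\alpha).
\]
Let $t\to+\infty$ and average over $\xi\in[0,1]$. By \eqref{sinc}, $\E\int\tr{xA_0}^2\lambda(dx)<+\infty$. By Lemma \ref{walk}(b), the inner integral is at least $c|A_0|^\alpha$ when $|A_0|\ge1$. If $\alpha=2$, it is at least $\tr{A_0}^2\int x^2\lambda(dx)$, and $\int x^2\lambda(dx)=U(\RE)=+\infty$.
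\end{proof}

\begin{lemma}\label{tight}
The family $(\mu_t)_{t\ge0}$ is tight in each of the following cases:
\begin{itemize}
\item[(i)] $\alpha<2$, and $\Lambda_t(\xi)$ is bounded for $t\ge0$, $|\xi|\le1$;
\item[(ii)] $\alpha=2$, $A_0=0$, $m_0=0$, and $\Re\Lambda_t(\xi)$ is bounded for $t\ge0$, $|\xi|\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\theta\in(\alpha/2,\min(\alpha,1))$ in case (i), and $\theta\in(1,2)$ in case (ii). Put $h(y):=y\J\{|y|\le1\}$. We claim that
\begin{equation}\label{three}
\Big|\int f(xy)\,\Pi_t(dy)\Big|\le C|x|^\theta\qquad(x\in I,\ t\ge0)
\end{equation}
for $f(y)=\tr{y}^2$ and for $f=h$. The first bound is Lemma \ref{tails}(b), and it implies $\Pi_t\{|y|>u\}\le Cu^{-\theta}$ for $u\ge1$.

In case (i), $\int h\,d\Pi_t$ is bounded, because $|h(y)-\sin y|\le\tr{y}^2$ and $\Im\Lambda_t(1)$ is bounded. Then \eqref{three} for $h$ follows from the tail bound and
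\[
h(xy)=xh(y)+xy\J\{1<|y|\le1/|x|\}.
\]
In case (ii), $\Pi_t$ has mean zero. So $\int h(xy)\Pi_t(dy)=-\int xy\J\{|xy|>1\}\Pi_t(dy)$, and the tail bound applies again.

By \eqref{records} and Lemma \ref{walk}(c), for the same two functions $f$,
\begin{equation}\label{four}
\Big|\E\sum_{v\ x\text{-low}}f\big(x\be(v)\zeta_t(v)\big)\Big|\le C|x|^\theta .
\end{equation}
The same decomposition at the last record, together with $2\theta>\alpha$, gives
\begin{equation}\label{five}
\E\sum_{v\ x\text{-low}}|x\be(v)|^{2\theta}=\int_{|xz|\le1}|xz|^{2\theta}\bar\eta(dz)\int|y|^{2\theta}\lambda(dy)\le C|x|^\theta .
\end{equation}

Fix $x$ and $t$. Let $y_v:=h(x\be(v)\zeta_t(v))\J\{v\text{ is $x$-low}\}$, and let $Y_v$ be the sum of $y_u$ over the subtree rooted at $v$. These sums are square integrable, since the number of vertices born by time $t$ is. Grouping pairs of vertices by their last common ancestor,
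\[
Y_\emptyset^2=\sum_v\big[y_v^2+2y_v(Y_{v1}+Y_{v2})+2Y_{v1}Y_{v2}\big].
\]
Condition on the variables attached to $v$ and its ancestors. Then $y_v$ is known, while $Y_{v1}$ and $Y_{v2}$ are independent. By \eqref{four}, applied in the two subtrees, their conditional means are bounded in absolute value by $C|x\be(vi)|^\theta\J\{vi\text{ is $x$-low}\}$. Hence, by \eqref{four} and \eqref{five},
\[
\E Y_\emptyset^2\le3\,\E\sum_vy_v^2+C\,\E\sum_{v\ x\text{-low}}|x\be(v)|^{2\theta}\le C|x|^\theta .
\]
Finally, $xW_t=Y_\emptyset$ unless some record has $|x\be(v)|>1$ or some $x$-low vertex has $|x\be(v)\zeta_t(v)|>1$. Both events have probability at most $C|x|^\theta$, by Lemma \ref{walk}(c) and \eqref{four}. Thus $P\{|xW_t|>1\}\le C|x|^\theta$ for all $t$.
\end{proof}

\begin{lemma}\label{comp}
Let $w_t$ and $\tilde w_t$ correspond to two solutions of \eqref{eq}. Suppose that
\[
|w_t-\CE_t[w]-\Theta_t|\le\delta,\qquad|\tilde w_t-\CE_t[\tilde w]-\tilde\Theta_t|\le\delta\qquad(t\ge0),
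\]
where $\Theta_t$ and $\tilde\Theta_t$ converge pointwise to the same finite limit, and $\delta$ is an even Borel function with $\delta(\xi)=o(|\xi|^\alpha)$ as $\xi\to0$. Then
\[
D(\xi):=\limsup_{t,t'\to+\infty}|w_t(\xi)-\tilde w_{t'}(\xi)|=0\qquad(\xi\in\RE).
\]
\end{lemma}

\begin{proof}
Put $\delta^*:=2\min(1,\delta)$. Since $D\le2$ and $\eta$ is finite, Fatou's lemma gives $D(\xi)\le\int D(z\xi)\eta(dz)+\delta^*(\xi)$. Iterating, and using $\rho<1$ and \eqref{m21},
\[
D(\xi)\le\int\delta^*(z\xi)\,\bar\eta(dz)=|\xi|^\alpha\int k(u-y)\,dR(y),
\]
where $u:=-\log|\xi|$ and $k(y):=e^{\alpha y}\delta^*(e^{-y})$. The function $k$ tends to $0$ at $+\infty$ and satisfies $k(y)\le2e^{\alpha y}$. So for every $\eps>0$ there is a $K$ such that
\[
\int k(u-y)\,dR(y)\le\eps R(u)+2\int_{y>u-K}e^{\alpha(u-y)}dR(y).
\]
The last integral is bounded in $u$, and it tends to $0$ as $u\to+\infty$ if $R$ is bounded. Whether $R$ is bounded or not, we conclude that
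\begin{equation}\label{small}
D(\xi)=o\big(|\xi|^\alpha R(-\log|\xi|)\big)\qquad(\xi\to0).
\end{equation}

On the other hand $D(0)=0$, and \eqref{mild} implies $D\le\CK D$. Iterating this inequality along the low vertices only,
\[
D(\xi)\le\int D(x\xi)\,\lambda_n(dx)+\int D(z\xi)\,\eta(dz)\qquad(n\ge0).
\]
For fixed $\xi\ne0$ we have $R(y-\log|\xi|)\le CR(y)$ for $y\ge0$. So the first integral tends to $0$, by \eqref{small} and Lemma \ref{walk}(d). Therefore $\sup D\le\rho\sup D$, that is, $D=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}, except for (b)]
If $\mu_t$ converges, then $(\mu_t)_{t\ge0}$ is tight, and the limit is a steady state by \eqref{mild}. Lemma \ref{tails}(a) then gives both (c) and the convergence in $l_\gamma$.

Let $\alpha<2$, and fix $\theta\in(\alpha/2,\min(\alpha,1))$. For any tight solution, Lemma \ref{tails} gives $|w_t(\xi)|\le C\tr{\xi}^\theta$, and Lemma \ref{nec} gives $\E|A_0|^\alpha<+\infty$. Hence $|B_t(\xi)|\le C\sum_{j=0}^2\E\tr{\xi A_j}^{2\theta}$. By \eqref{green},
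\begin{equation}\label{dom}
\int\sup_t|B_t(x\xi)|\,\lambda(dx)\le\delta(\xi):=C\sum_{j=0}^2\E\min\big(|\xi A_j|^\alpha,|\xi A_j|^{2\theta}\big),
\end{equation}
and $\delta(\xi)=o(|\xi|^\alpha)$ by dominated convergence.

Suppose that $\mu_t$ converges. Then $w_t\to w_\infty$ and $B_t\to B_\infty$ pointwise. By \eqref{key}, \eqref{dom} and dominated convergence,
\[
\Lambda_t(\xi)\to w_\infty(\xi)-\int w_\infty(z\xi)\,\eta(dz)-\int B_\infty(x\xi)\,\lambda(dx).
\]
The limit is continuous at $0$ and depends only on $\mu_\infty$. So $\pi_t$ converges, to a law determined by $\mu_\infty$.

Conversely, suppose that $\pi_t$ converges. Then $\Lambda_t$ is bounded on $[-1,1]$ uniformly in $t$, and $(\mu_t)$ is tight by Lemma \ref{tight}. By \eqref{key} and \eqref{dom}, Lemma \ref{comp} applies with $\tilde w=w$ and $\Theta_t=\tilde\Theta_t=\Lambda_t$. Thus $\phi_t$ converges pointwise and, by tightness, $\mu_t$ converges. The same lemma, applied to two solutions whose accompanying laws have a common limit, shows that their limits coincide.
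\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Necessity.} A steady state is a tight solution, so it has finite moments of all orders below $\alpha$. For $\alpha<2$ we have just seen that $\E|A_0|^\alpha<+\infty$. If $\alpha>1$, the mean $m$ of the steady state satisfies $m=am+\E[A_0]$, so $a=1$ forces $\E[A_0]=0$.

If $\alpha=2$, translate the steady state by its mean $m$. Then $|w(\xi)|\le C\tr{\xi}^{3/2}$, and Lemma \ref{nec} gives \eqref{dirac}. If $\alpha>2$, then \eqref{dirac} follows from Lemma \ref{tails}.

\emph{Sufficiency.} Under \eqref{dirac}, $\delta_m$ is a steady state. In case (a), by Theorem \ref{T2}(a), it suffices to find one datum for which $\Lambda_t$ converges to a function continuous at $0$. Translations preserve the condition $\E|A_0|^\alpha<+\infty$. So if $\alpha\ge1$ we may assume $\E[A_0]=0$, except when $\alpha=a=1$. Recall that $h(y)=y\J\{|y|\le1\}$.

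\emph{Case 1: $\alpha\ne1$.} Take $\mu_0=\delta_0$. We have $|g(\xi)|\le2\E\tr{\xi A_0}$ if $\alpha<1$, and $|g(\xi)|\le2\E\min(|\xi A_0|,|\xi A_0|^2)$ if $\alpha>1$. In both cases Lemma \ref{walk}(b) gives
\[
\int|g(x\xi)|\,\lambda(dx)\le C|\xi|^\alpha\E|A_0|^\alpha,
\]
which is enough.

\emph{Case 2: $\alpha=1$ and $a<1$.} Take again $\mu_0=\delta_0$, and let $\chi(\xi):=\E h(\xi A_0)$. Since $|g(\xi)+i\chi(\xi)|\le2\E\tr{\xi A_0}^2$, by \eqref{green} it is enough to treat $\int_0^t\CP_s\chi\,ds$. The function $\varrho:=\CK h-ah$ satisfies
\[
|\varrho(\xi)|\le|\xi|\,\E\sum_{i=1}^2|A_i|\,\big|\J\{|A_i\xi|\le1\}-\J\{|\xi|\le1\}\big|\le|\xi|\,P\big\{|S_1|\ge\big|\log|\xi|\big|\big\}.
\]
By \eqref{m21}, $\int|\varrho(x\xi)|\lambda(dx)\le C|\xi|(1+\E|S_1|)$. Hence $\varrho_0(\xi):=\E\varrho(\xi A_0)$ satisfies $\int|\varrho_0(x\xi)|\lambda(dx)\le C|\xi|$, and $\CK\chi=a\chi+\varrho_0$. Lemma \ref{duh}, with $f_t=\chi$, gives
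\[
(1-a)\int_0^t\CP_s\chi\,ds=\chi-\CP_t\chi-\CE_t[\chi]+\int_0^t\CP_s\varrho_0\,ds .
\]
As $\E[A_0]=0$, we have $\chi(\xi)=o(|\xi|)$, so $\CP_t\chi\to0$ by Lemma \ref{walk}(d). The other three terms converge to functions continuous at $0$.

\emph{Case 3: $\alpha=a=1$.} Now $A_1,A_2\ge0$ a.s., and we compensate the drift by a heavy tail. On $(0,+\infty)$ consider the measures
\[
\sigma(dz):=\frac{R(\log z)}{z^2\,\E H}\,dz,\qquad\sigma'(dz):=\J\{z<1\}\frac{P\{H\ge-\log z\}}{z^2\,\E H}\,dz .
\]
The measure $\sigma$ is finite, $\int z^{3/4}\sigma(dz)<+\infty$, and $\int z\,\sigma'(dz)=1$. The expected sum of the images of $\sigma$ under those maps $z\mapsto A_iz$ for which $A_i>0$ has density $\E R(\log z+S_1)/(z^2\E H)$. By \eqref{harm} it equals $\sigma+\sigma'$. In particular $\sigma'$ is finite. Therefore $\omega(\xi):=\int(1-e^{-i\xi z})\sigma(dz)$ satisfies
\[
\big|\CK\omega(\xi)-\omega(\xi)+1-e^{i\xi}\big|=\Big|\int(1-e^{-i\xi z})\,\sigma'(dz)+1-e^{i\xi}\Big|\le C\tr{\xi}^2,
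\]
because the terms of first order cancel.

Put $\omega_0(\xi):=\E\omega(\xi A_0)$ and $F:=\CK\omega_0-\omega_0+g$. Then $|F(\xi)|\le C\E\tr{\xi A_0}^2$, so $\int|F(x\xi)|\lambda(dx)\le C|\xi|$ by \eqref{green}. Choose $\phi_0:=e^{-\omega_0}$, which is the characteristic function of a compound Poisson law. Lemma \ref{duh}, with $f_t=\omega_0$, gives
\[
\Lambda_t=\CP_t(w_0-\omega_0)+\omega_0-\CE_t[\omega_0]+\int_0^t\CP_sF\,ds .
\]
Since $|w_0-\omega_0|\le|\omega_0|^2\le C|\xi|^{3/2}$, the first term tends to $0$ by Lemma \ref{walk}(d). The others converge to functions continuous at $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(b)]
If $\mu_t$ converges, then $X_0$ is integrable and $m_t\to m$, the mean of the limit. The proof of Theorem \ref{T1} shows that \eqref{dirac} holds with this $m$. Then $m_t-m=(m_0-m)e^{(a-1)t}$, so $m_0=m$ or $a<1$. After a translation, we may thus assume in both directions that
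\[
A_0=0,\qquad m_t=m_0e^{(a-1)t},\qquad m_0=0\ \text{ or }\ a<1 .
\]

Suppose that $\pi_t$ converges. We have $1-\cos(y-z)\le2(1-\cos y)+z^2$ and $\int x^2\ell_t(dx)\le1$. So the datum $X_0-m_0$ satisfies the hypotheses of Lemma \ref{tight}(ii), and $W_t-m_0Z_t$ is tight, where $Z_t:=\sum_{v\in\CL_t}\be(v)$. Since $q(2)=1$,
\[
\frac{d}{dt}\E Z_t^2=2\E[A_1A_2]e^{2(a-1)t}.
\]
Hence $m_0Z_t$ is bounded in $L^2$, and $(\mu_t)$ is tight.

Now consider any tight solution. By Lemma \ref{tails}, $|w_t(\xi)+im_t\xi|\le C|\xi|^{3/2}$. It follows that $B_t=m_t^2\psi+\hat B_t$, where
\[
\psi(\xi):=\xi^2\E\big[A_1A_2;\ |\xi A_1|\le1,\ |\xi A_2|\le1\big],\qquad|\hat B_t(\xi)|\le C\sum_{i=1}^2\E\tr{\xi A_i}^{5/2}.
\]
So $\hat B_t$ satisfies \eqref{dom} with $5/2$ in place of $2\theta$. Moreover $|\CP_s\psi(\xi)|\le\xi^2$ and, by Lemma \ref{walk}(d) and \eqref{m21},
\[
\CP_s\psi(\xi)\to\xi^2\,\E[A_1A_2]\,P\{\tau^-=\infty\}\qquad(s\to+\infty).
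\]
Since $\int_0^{+\infty}m_t^2\,dt<+\infty$, the function $N_t:=\int_0^tm_{t-s}^2\CP_s\psi\,ds$ converges to a multiple of $\xi^2$. Identity \eqref{key} now reads
\[
w_t=\Lambda_t+N_t+\CE_t[w]+\int_0^t\CP_s\hat B_{t-s}\,ds .
\]
If $\mu_t$ converges, dominated convergence shows that $\Lambda_t$ tends to a function continuous at $0$. If $\pi_t$ converges, Lemma \ref{comp} with $\Theta_t=\Lambda_t+N_t$, together with tightness, shows that $\mu_t$ converges.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
If $\alpha<1$, then $w_0(\xi)=o(|\xi|^\alpha)$, so $\CP_tw_0\to0$ by Lemma \ref{walk}(d). If $\alpha\ge1$, then $w_0(\xi)=-im_0\xi+o(|\xi|^\alpha)$, so
\[
\CP_tw_0(\xi)=-im_0\xi\,p(t)+o(1),\qquad p(t):=\int x\,\ell_t(dx).
\]
Here $p'=(a-1)p-j$, where $j(t)\,dt=\int z\,\eta(dz,dt)$, and $j$ is integrable by Lemma \ref{walk}(c). Hence $p(t)\to0$ if $a<1$.

In case (a), translate so that $\E[A_0]=0$ if $\alpha\ge1$. Then $\Lambda_t$ has the same limit as for the datum $\delta_0$, which was treated in Cases 1 and 2 above. Theorem \ref{T2}(a) gives the claim.

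In case (b), convergence of $\mu_t$ implies that of $m_t$. Since $m_t'=(a-1)m_t+\E[A_0]$ and $a\ge1$, this forces $(1-a)m_0=\E[A_0]$. Conversely, under this condition a translation by $-m_0$ gives $m_0=\E[A_0]=0$, and we conclude as in case (a).

In case (c), $\lambda$ is carried by $(0,1]$, it is finite away from $0$, and $\int x\,\lambda(dx)=U(\RE)=+\infty$. Since $\Im g(x)=-x\E[A_0]+o(x)$ and $|\CP_tw_0(1)|\le\E|X_0|$, we get $|\Im\Lambda_t(1)|\to+\infty$. So $\pi_t$ does not converge, and neither does $\mu_t$.
\end{proof}

\end{document}
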